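\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Optimal finite sampling errors for the linear response of steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the linear response of a nonequilibrium steady state can be obtained from finite data when neither the force nor the shape of the perturbation is known. The system is an overdamped Brownian particle on a $d$-dimensional torus with bounded forces, recorded for a time $T$ in each of two steady states. We show that the smallest worst-case error is of order $T^{-1/2}$ for $d\le4$ and $T^{-2/d}$ for $d\ge5$. It is reached by an estimator which needs no switching of the control parameter and is not limited by the finite distance between the two states. For $d\le3$, which includes the toroidal optical trap, this estimator also has the smallest possible asymptotic variance. The loss in high dimension persists for any fixed number $m$ of steady states: the rate $T^{-1/2}$ is impossible when $d>2m$.
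\end{abstract}

\section{Introduction}

A system driven by nonconservative forces settles into a nonequilibrium steady state (NESS), where the equilibrium link between fluctuations and response no longer holds. For Markovian dynamics it is replaced by generalized fluctuation-dissipation relations \cite{agarwal,prost,baiesi,seifert}. These express the response as a stationary correlation function, but one of the observables involved depends on the stationary density or on the forces. In an experiment that observable has to be measured too, and relations which are equivalent in theory may have very different errors \cite{mehl}.

Gomez-Solano, Petrosyan and Ciliberto \cite{gpc} examined this question for a colloidal particle in a toroidal trap. They obtained the conjugate observable from neighbouring steady states, and improved the direct measurement of the response by subtracting from each perturbed trajectory unperturbed ones with a matching initial condition. Their analysis gives neither a convergence rate nor an optimality statement. As shown below, with $M$ perturbed trajectories the error of that estimator is generically no better than $M^{-1/4}$, because a small amplitude enhances the noise and a large one leaves the linear regime.

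Later subtraction methods come with variance bounds \cite{monmarche,darshan,blassel}, but they couple the noises of two simulations and thus require a known model. Data-driven methods estimate the stationary density or its score for a prescribed perturbation \cite{zhang,giorgini}, and efficient policy gradients likewise assume that the change of the dynamics is specified \cite{kallus}. For diffusions with an unknown smooth drift, efficient estimation has been established for linear functionals of the drift and of the stationary density when $d\le3$ \cite{nickl}, and for a class of nonlinear functionals under detailed balance \cite{giordano}. We know of no matching upper and lower bounds for the response when the force and the perturbation are both unknown.

The present paper gives such bounds, in every dimension, without detailed balance and without smoothness of the forces. In Sect.~\ref{sec:fdr} we recall the fluctuation-dissipation relation. In Sect.~\ref{sec:data} we describe the data and state the results. In Sect.~\ref{sec:est} we construct the estimator, prove that it is optimal and compare it with that of \cite{gpc}. Several tools are borrowed. Second-order corrections of a preliminary estimate, and the resulting change of convergence rate, are known from the estimation of integral functionals \cite{bickel,birge,robins}. Lower bounds from priors with equal moments go back to \cite{lepski}, and the use of a stream matrix is standard in homogenization \cite{fannjiang}.

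\section{Fluctuation-dissipation around a NESS}\label{sec:fdr}

We consider on the torus $\mathbb{R}^d/\mathbb{Z}^d$ the Langevin equation
\begin{equation}\label{eq:langevin}
\dd X_t=[b(X_t)+\lambda v(X_t)]\,\dd t+\sqrt2\,\dd W_t ,
\end{equation}
where $\lambda$ is the control parameter and time is rescaled so that the diffusion coefficient is one. The trap of \cite{gpc} is the case $d=1$, with $\lambda$ the change of the amplitude of the potential. At $\lambda=0$ we denote the generator by $\cL=\Delta+b\cdot\nabla$, the semigroup by $P_t$ and the stationary density by $\rho$. Brackets $\langle f,g\rangle=\int f\cdot g\,\dd x$ and norms $\|\cdot\|_p$ refer to Lebesgue measure.

Let $B$ be a prescribed observable, not almost everywhere constant, with $\|B\|_\infty\le1$. Its integrated response to a step of $\lambda$ is, by Duhamel's formula,
\begin{equation}\label{eq:chi}
\chi(t)=\partial_\lambda\langle\rho,P^\lambda_tB\rangle\big|_{\lambda=0}=\langle\rho v,\nabla u_t\rangle,\qquad \nabla u_t=\int_0^t\nabla P_sB\,\dd s .
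\end{equation}
Put $O=-\partial_\lambda\ln\rho_\lambda|_{\lambda=0}$. Since $\cL^\dagger(\rho O)=-\dv(\rho v)$ and $\cL u_t=P_tB-B$, Eq.~(\ref{eq:chi}) is equivalent to
\begin{equation}\label{eq:gfdr}
\chi(t)=\E[B(X_t)O(X_0)]-\E[B(X_0)O(X_0)] .
\end{equation}
This is the relation of Prost \emph{et al.} \cite{prost} tested in \cite{gpc}, where $B$ is the tabulated profile of $O$. The value $\chi(\infty)=\partial_\lambda\langle\rho_\lambda,B\rangle|_{\lambda=0}$ is the static susceptibility. Our aim is to estimate the common value of (\ref{eq:chi}) and (\ref{eq:gfdr}) without knowing $b$, $v$ or $O$.

\section{Steady-state records of a Brownian particle}\label{sec:data}

The data are $m\ge2$ independent stationary trajectories of (\ref{eq:langevin}), each observed continuously for a time $T$, at fixed distinct values $\lambda_0=0,\lambda_1,\dots,\lambda_{m-1}$. We write $b_i=b+\lambda_iv$, and $\rho_i$, $\cL_i$ for the corresponding densities and generators. For $m=2$ we put $\lambda_1=\delta>0$, which need not be small. Unless stated otherwise we only assume that the $b_i$ are measurable and that $\|b_i\|_\infty\le K$, with $K$ known. All statements hold for $T$ large enough.

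\begin{theorem}\label{th:rate}
Let $m=2$. There is an estimator $\hat\chi(t)$ such that, for all admissible forces and all $t\in[0,\infty]$,
\begin{equation}\label{eq:rate}
\big(\E[\hat\chi(t)-\chi(t)]^2\big)^{1/2}\le\frac{C}{\delta}\,T^{-\min(1/2,\,2/d)},
\end{equation}
where $C$ depends only on $d$ and $K$. No estimator of $\chi(\infty)$ has a worst-case error of smaller order in $T$.
\end{theorem}

For $d\le3$ the prefactor can also be determined. We show in Sect.~\ref{sec:var} that there are fields $Y_0,Y_1\in L^2$ such that the derivative of $\chi(t)$ under a change $b_i\to b_i+\epsilon h_i$ is $\sum_i\langle\rho_iY_i,h_i\rangle$. Define
\begin{equation}\label{eq:sigma}
\sigma^2(t)=2\langle\rho_0,|Y_0|^2\rangle+2\langle\rho_1,|Y_1|^2\rangle .
\end{equation}

\begin{theorem}\label{th:eff}
Let $m=2$, $d\le3$ and $\|b_i\|_\infty<K$, and fix $t$. The estimator of Theorem~\ref{th:rate} satisfies
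\[
\lim_{\epsilon\to0}\ \limsup_{T\to\infty}\ \sup_{\|b_i'-b_i\|_\infty\le\epsilon}T\,\E_{b'}[\hat\chi(t)-\chi_{b'}(t)]^2=\sigma^2(t),
\]
and no estimator gives a smaller value.
\end{theorem}

The last result covers more steady states and smoother forces.

\begin{theorem}\label{th:low}
Let $m\ge2$, $s\ge0$, $n=m(1+s)$ and $d>2n$. Over the forces with H\"older norms $\|b_i\|_{C^s}\le K$, every estimator $\tilde\chi$ satisfies
\begin{equation}\label{eq:low}
\sup\big(\E[\tilde\chi-\chi(\infty)]^2\big)^{1/2}\ge c\,T^{-\frac{2(n-1)}{d+2n-4}},
\end{equation}
with $c>0$ independent of $T$. This decays more slowly than $T^{-1/2}$.
\end{theorem}

For $m=2$ and $s=0$ the exponent in (\ref{eq:low}) is $2/d$, as in (\ref{eq:rate}). For three steady states, the design used in \cite{gpc} to construct $O$, the rate $T^{-1/2}$ is excluded from $d=7$ on.

\section{Estimation of the response function}\label{sec:est}

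Until Sect.~\ref{sec:low}, constants depend only on $d$, $K$ and the Lebesgue exponents, and $\lesssim$ denotes an inequality up to such a constant.

\subsection{Linear form of the dynamics}

For bounded drifts, Aronson's Gaussian bounds \cite{aronson} imply that the transition density on the torus obeys
\begin{equation}\label{eq:heat}
p_t(x,y)\le C(1+t^{-d/2}),\qquad p_1(x,y)\ge c .
\end{equation}
Hence $c\le\rho\le C$, and the law of $X_t$ is within $Ce^{-ct}$ of $\rho$ in total variation, whatever the starting point.

The quantity that a trajectory measures without bias is not $b$ but $J=\rho b$. For a vector field $H$, let $\bar H=\int H\,\dd x$ and
\[
\varrho[H]=\Delta^{-1}\dv H,\qquad \mathsf A[H]_{ll'}=\delta_{ll'}\varrho[H]+\Delta^{-1}(\partial_lH_{l'}-\partial_{l'}H_l).
\]
Stationarity gives $\rho=1+\varrho[J]$, so $J$ determines $\rho$ and $b$. Since $\sum_l\partial_l\mathsf A[J]_{ll'}=J_{l'}-\bar J_{l'}$, we have
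\begin{equation}\label{eq:linear}
\rho\cL f=\Delta f+\dv(\mathsf A[J]\nabla f)+\bar J\cdot\nabla f .
\end{equation}
The weighted generator is therefore affine in $J$. It also depends on $J$ only through a weak norm. Indeed, with $\|H\|_{-1,p}=\|(1-\Delta)^{-1/2}H\|_p$, the Calder\'on--Zygmund inequality gives for $1<p<\infty$
\begin{equation}\label{eq:cz}
\|\varrho[H]\|_p+\|\mathsf A[H]\|_p+|\bar H|\lesssim\|H\|_{-1,p}.
\end{equation}
The same inequality bounds $\rho$ and $\mathsf A[J]$ in every $W^{1,p}$, $p<\infty$, and hence in $L^\infty$.

To treat all times together we use a Laplace variable $\zeta$. Put
\[
\cM_Jf=\rho(\zeta f+\bar f-\cL f),\qquad \omega=(1+|\zeta|)^{1/2},
\]
\[
\|f\|_{+,p}=\|\nabla f\|_p+\omega\|f\|_p,\qquad \|h\|_{*,p}=\inf_{h=\dv g+g_0}\big(\|g\|_p+\omega^{-1}\|g_0\|_p\big).
\]
By (\ref{eq:linear}), the difference $\cE_H=\cM_{J+H}-\cM_J$ is
\[
\cE_Hf=\varrho[H](\zeta f+\bar f)-\dv(\mathsf A[H]\nabla f)-\bar H\cdot\nabla f .
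\]
H\"older's inequality and (\ref{eq:cz}) yield
\begin{equation}\label{eq:E}
\|\cE_Hf\|_{*,p}\lesssim\|H\|_{-1,q}\|f\|_{+,q'},\qquad 1/p=1/q+1/q',\quad 1<q<\infty .
\end{equation}

\begin{lemma}\label{lem:res}
There is $\vartheta>0$ such that, uniformly for $\zeta=0$ or $|\arg\zeta|\le\pi/2+\vartheta$, the operator $\cM_J$ is invertible and
\[
\|\cM_J^{-1}h\|_{+,p}\lesssim\|h\|_{*,p}\qquad(2\le p<\infty).
\]
Moreover $U=\cM_J^{-1}(\rho B)$ satisfies $\|U\|_{+,\infty}\lesssim1$.
\end{lemma}

\noindent\emph{Proof.} By (\ref{eq:linear}), $-\langle f^*,\rho\cL f\rangle$ has real part $\int\rho|\nabla f|^2$. Its imaginary part is at most $C\|\nabla f\|_2^2$ in modulus, by Poincar\'e's inequality. For small $\vartheta$ it follows that
\[
\big|\langle f^*,\rho(\zeta-\cL)f\rangle\big|\ge c\,\|f\|_{+,2}^2\qquad\text{if }\langle\rho,f\rangle=0 .
\]
In $\cM_Jf=h$ write $f=f_0+f_1$, with $\langle\rho,f_0\rangle=0$ and $f_1$ constant. Testing against functions of zero $\rho$-mean and using the Lax--Milgram lemma determines $f_0$, with $\|f_0\|_{+,2}\lesssim\|h\|_{*,2}$. Testing against $1$ gives $(1+\zeta)f_1=\langle h,1\rangle-\bar f_0$. Since $|1+\zeta|\ge c\,\omega^2$, the case $p=2$ follows.

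For $p>2$ take $2\le q<p$ with $1/q-1/p<1/d$, so that $\|g\|_{*,p}\lesssim\|g\|_q$ by Sobolev embedding. The equation reads
\begin{equation}\label{eq:boot}
(\zeta+1-\Delta)f=h/\rho+b\cdot\nabla f+f-\bar f .
\end{equation}
We have $\|h/\rho\|_{*,p}\lesssim\|h\|_{*,p}$, because $(\dv g)/\rho=\dv(g/\rho)+g\cdot\nabla\rho/\rho^2$ and the last term has $L^q$ norm $\lesssim\|g\|_p$. Mikhlin's multiplier theorem applied to (\ref{eq:boot}) gives $\|f\|_{+,p}\lesssim\|h\|_{*,p}+\|f\|_{+,q}$. Finitely many such steps reach any $p$.

Finally $\|\rho B\|_{*,p}\lesssim1/\omega$, so $\|U\|_{W^{1,p}}\lesssim1/\omega$. Equation (\ref{eq:boot}) then gives $\|U\|_{W^{2,p}}\lesssim1$. Taking $p>d$ proves the last claim. \hfill$\square$

\medskip
At $\zeta=0$ the lemma solves the Poisson equation:
\begin{equation}\label{eq:poisson}
-\cL w=g-\langle\rho,g\rangle,\qquad\|w\|_{W^{1,p}}\lesssim\|g\|_p .
\end{equation}

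\subsection{Effect of an error on the forces}

We now take $m=2$ and write $J=(J_0,J_1)$, $J_i=\rho_ib_i$. Since $\delta v=b_1-b_0$, Eq.~(\ref{eq:chi}) becomes
\[
\delta\,\chi(t)=F_t(J):=\langle G,\nabla u_t\rangle,\qquad G=rJ_1-J_0,\qquad r=\rho_0/\rho_1 .
\]
This identity is exact for every $\delta$, which is why no finite-amplitude bias will appear. Bounded forces cannot be recovered uniformly in $L^2$, so we need an expansion of $F_t$ whose remainder involves only the weak norm.

\begin{lemma}\label{lem:exp}
For each admissible pair $\hat J$ and each $t\in[0,\infty]$ there are a pair of fields $\psi$ and a linear operator $S$ on such pairs, determined by $\hat J$, $t$ and $B$, with
\begin{equation}\label{eq:S}
\|\psi\|_2\lesssim1,\qquad\|Se\|_2\lesssim\|e\|_{-1,2}\quad\text{for all }e .
\end{equation}
For every admissible $J$, with $H=J-\hat J$,
\begin{equation}\label{eq:exp}
F_t(J)=F_t(\hat J)+\langle\psi,H\rangle+\langle H,SH\rangle+R,\qquad|R|\lesssim\|H\|_{-1,4}^2 .
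\end{equation}
\end{lemma}

\noindent\emph{Proof.} Let $U=\cM_{J_0}^{-1}(\rho_0B)$. It differs from $(\zeta-\cL_0)^{-1}B$ by a constant, so $\nabla U/\zeta$ is the Laplace transform of $\nabla u_t$. Therefore
\begin{equation}\label{eq:contour}
F_t(J)=\frac1{2\pi i}\int_\Gamma e^{\zeta t}\,\langle G,\nabla U\rangle\,\frac{\dd\zeta}{\zeta},
\end{equation}
where $\Gamma$ consists of the arc $|\zeta|=1/t$, $|\arg\zeta|\le\pi/2+\vartheta$, continued by the two rays. The integral $\int_\Gamma|e^{\zeta t}\dd\zeta/\zeta|$ does not depend on $t$. Also $F_0=0$, and $F_\infty$ is $\langle G,\nabla U\rangle$ at $\zeta=0$. It thus suffices to expand $\langle G,\nabla U\rangle$ uniformly in $\zeta$, and then to integrate the coefficients along $\Gamma$.

Hats denote quantities computed from $\hat J$, and $\eta=\|H\|_{-1,4}$. Define the following linear functions of $H$:
\[
r'=\frac{\varrho[H_0]-\hat r\varrho[H_1]}{\hat\rho_1},\qquad h=\varrho[H_0]B-\cE_{H_0}\hat U,\qquad U'=\cM_{\hat J_0}^{-1}h .
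\]
Direct substitution gives the identities
\[
r-\hat r=r'-\frac{r'\varrho[H_1]}{\rho_1},\qquad \cM_{J_0}(U-\hat U)=h,
\]
\[
\cM_{\hat J_0}(U-\hat U-U')=-\cE_{H_0}(U-\hat U).
\]
By (\ref{eq:cz}), (\ref{eq:E}) and Lemma~\ref{lem:res} we obtain in turn
\begin{align}
\|r'\|_p+\|U'\|_{+,p}&\lesssim\|H\|_{-1,p}\qquad(p=2,4),\label{eq:b1}\\
\|r-\hat r\|_4+\|U-\hat U\|_{+,4}&\lesssim\eta,\label{eq:b2}\\
\|r-\hat r-r'\|_2+\|U-\hat U-U'\|_{+,2}&\lesssim\eta^2 .\nonumber
\end{align}
Now $G-\hat G=\hat rH_1-H_0+(r-\hat r)J_1$, and $G$, $J_1$ and $\nabla\hat U$ are bounded. In the sum $\langle G-\hat G,\nabla\hat U\rangle+\langle G,\nabla(U-\hat U)\rangle$ we may therefore replace $r-\hat r$ by $r'$ and $U-\hat U$ by $U'$, and drop $\langle(r-\hat r)J_1,\nabla U'\rangle$, at a cost $O(\eta^2)$. What remains is the linear term
\begin{equation}\label{eq:psi}
\langle\psi,H\rangle=\langle\hat rH_1-H_0,\nabla\hat U\rangle+\langle r'\hat J_1,\nabla\hat U\rangle+\langle\hat G,\nabla U'\rangle
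\end{equation}
and the quadratic term $\langle H,SH\rangle$, where
\begin{equation}\label{eq:Sdef}
SH=\big(-\nabla U',\ r'\nabla\hat U+\hat r\nabla U'\big).
\end{equation}
The bounds (\ref{eq:S}) follow from (\ref{eq:b1}). The contour is symmetric under conjugation, so the integrated $\psi$ and $S$ are real. \hfill$\square$

\subsection{Statistical error}\label{sec:stat}

For a stationary record of duration $\tau\ge1$ and a field $\varphi$, consider the It\^o integral
\[
Z(\varphi)=\frac1\tau\int_0^\tau\varphi(X_t)\cdot\dd X_t,\qquad\xi(\varphi)=Z(\varphi)-\langle J,\varphi\rangle .
\]
Let $w$ solve (\ref{eq:poisson}) with $g=\varphi\cdot b$. It\^o's formula gives
\begin{equation}\label{eq:mart}
\xi(\varphi)=\frac{\sqrt2}\tau\int_0^\tau(\varphi+\nabla w)(X_t)\cdot\dd W_t+\frac{w(X_0)-w(X_\tau)}\tau ,
\end{equation}
first for bounded $\varphi$ and then, by density, for $\varphi\in L^2$. Thus $\E\xi(\varphi)=0$ and
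\begin{equation}\label{eq:mom}
\E\xi(\varphi)^2\lesssim\frac{\|\varphi\|_2^2}\tau,\qquad\E\xi(\varphi)^4\lesssim\frac{\|\varphi\|_2^4}{\tau^2}+\frac{\|\varphi\|_4^4}{\tau^3}.
\end{equation}
The second bound uses the Burkholder--Davis--Gundy inequality and the estimate $\operatorname{Var}\int_0^\tau g(X_t)\dd t\lesssim\tau\|g\|_2^2$, applied to $g=|\varphi+\nabla w|^2$. That estimate follows from (\ref{eq:poisson}) in the same way as (\ref{eq:mart}). For a pair of fields, $Z$ and $\xi$ denote the sums of the contributions of the two records.

Take $\tau=T/5$ if $d\ge4$ and $\tau=T/(5\ln T)$ if $d\le3$. From each record we keep three blocks, $[0,\tau]$, $[2\tau,3\tau]$ and $[4\tau,T]$, which give $Z^{(1)}$, $Z^{(2)}$ and $Z^{(3)}$. Their joint law is within $Ce^{-c\tau}$ of that of independent stationary blocks. We shall truncate the estimator to a known interval $[-C/\delta,C/\delta]$ containing $\chi(t)$. This can only reduce its error, and it allows us to treat the blocks as independent at an exponentially small cost. Put
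\[
d_*=\max(d,3),\qquad N_0=\tau^{1/d_*},\qquad N=\tau^{2/d_*},
\]
and let $\Pi_N$ be the projection on the Fourier modes with indices at most $N$ in modulus in each direction.

The first block gives a preliminary estimate. Fix an $L^4$-dense sequence of admissible pairs. Let $\hat J$ be its first element for which $\|\Pi_{N_0}(\hat J-Z^{(1)})\|_{-1,4}$ is within $1/N_0$ of the infimum. Since $\|(1-\Pi_{N_0})H\|_{-1,4}\lesssim\|H\|_4/N_0$, the error $H=J-\hat J$ satisfies
\[
\eta=\|H\|_{-1,4}\lesssim N_0^{-1}+\|\Pi_{N_0}\xi^{(1)}\|_{-1,4}.
\]
At each point, each component of $(1-\Delta)^{-1/2}\Pi_{N_0}\xi^{(1)}$ equals $\xi^{(1)}(\varphi)$ for a trigonometric polynomial $\varphi$ with
\[
\|\varphi\|_2^2\lesssim N_0^{d_*-2},\qquad\|\varphi\|_4^4\le\|\varphi\|_\infty^2\|\varphi\|_2^2\lesssim N_0^d\|\varphi\|_2^4\le\tau\|\varphi\|_2^4 .
\]
Integrating (\ref{eq:mom}) over the torus, we find
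\begin{equation}\label{eq:pilot}
\E\eta^4\lesssim N_0^{-4}=\tau^{-4/d_*}.
\end{equation}

The other two blocks correct this estimate. Let $H^{(l)}(\varphi)=Z^{(l)}(\varphi)-\langle\hat J,\varphi\rangle$. Before truncation, the estimator is
\begin{equation}\label{eq:estimator}
\hat\chi(t)=\frac1\delta\Big[F_t(\hat J)+H^{(3)}(\psi)+\sum_eH^{(2)}(Se)\,H^{(3)}(e)\Big],
\end{equation}
where $e$ runs over the real orthonormal trigonometric basis of the range of $\Pi_N$. Like the estimator of \cite{gpc}, it vanishes identically at $t=0$. Subtracting (\ref{eq:exp}) gives
\begin{align}
\delta(\hat\chi-\chi)={}&\xi^{(3)}(\psi+\Pi_NS^{\top}H)+\xi^{(2)}(S\Pi_NH)+\sum_e\xi^{(2)}(Se)\,\xi^{(3)}(e)\nonumber\\
&-\langle H,S(1-\Pi_N)H\rangle-R .\label{eq:error}
\end{align}
We bound the mean squares of the five terms by conditioning on the first block and using $\|H\|_\infty\lesssim1$, (\ref{eq:S}), (\ref{eq:mom}) and (\ref{eq:pilot}). The first is $O(1/T)$. The second is $O(\E\eta^2/\tau)=O(\tau^{-4/d_*})$. For the third we condition on the second block as well, and obtain
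\[
\frac{C}{\tau T}\sum_e\E\|Se\|_2^2\lesssim\frac{N^{d_*-2}}{\tau^2}=N^{-2}.
\]
The fourth is $O(N^{-2})$ because $\|(1-\Pi_N)H\|_{-1,2}\lesssim1/N$. The fifth is $O(\E\eta^4)$. Altogether
\begin{equation}\label{eq:total}
\delta^2\,\E(\hat\chi-\chi)^2\lesssim T^{-1}+\tau^{-4/d_*},
\end{equation}
which proves (\ref{eq:rate}).

\subsection{Optimal variance}\label{sec:var}

We now prove Theorem~\ref{th:eff}. For $d\le3$ we have $\tau^{-4/3}=o(1/T)$, so only the first term of (\ref{eq:error}) matters. To identify it we need a continuity property. Suppose that admissible pairs $\hat J$ tend to $J$ in the norm $\|\cdot\|_{-1,4}$, and that $H$ is bounded and tends weakly to zero. Then
\begin{equation}\label{eq:cont}
\|\psi(\hat J)-\psi(J)\|_2\to0,\qquad\|S(\hat J)^{\top}H\|_2\to0 .
\end{equation}

By dominated convergence in (\ref{eq:contour}) it is enough to check this at fixed $\zeta$. The first term of (\ref{eq:psi}) is represented by $(-\nabla\hat U,\hat r\nabla\hat U)$, which converges in $L^2$ by (\ref{eq:b2}). The other two terms evaluated on a field $e$, and also $\langle H,Se\rangle$, are bounded by $C\|e\|_{-1,2}$. High frequencies of $e$ thus contribute uniformly little, and we may test on a fixed trigonometric polynomial. For such an $e$, the fields $r'\nabla\hat U$, $\nabla U'$ and $\hat r\nabla U'$ converge strongly in $L^2$. This follows from (\ref{eq:E}), (\ref{eq:b2}) and the identity
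\[
\cM_{\hat J_0}^{-1}-\cM_{J_0}^{-1}=\cM_{J_0}^{-1}\cE_{J_0-\hat J_0}\cM_{\hat J_0}^{-1}.
\]
They are paired with $\hat J_1$, $\hat G$ and $H$, which converge weakly. This proves (\ref{eq:cont}).

Next we compute the derivative of $\chi$. Under $b\to b+\epsilon h$, with $h$ bounded, the Poisson equation (\ref{eq:poisson}) gives the exact formula
\[
\langle\rho^\epsilon-\rho,g\rangle=\epsilon\langle\rho^\epsilon h,\nabla w\rangle .
\]
Hence $\rho$ and $J$ change by $O(\epsilon)$ in $L^2$, and $J$ changes by $O(\epsilon)$ in $\|\cdot\|_{-1,4}$ because $d\le3$. Let $\psi=\psi(J)$, and let $w_i$ solve (\ref{eq:poisson}) for $\cL_i$ with $g=\psi_i\cdot b_i$. Then
\[
\langle\psi_i,J_i^\epsilon-J_i\rangle=\epsilon\langle\rho_i^\epsilon h_i,\psi_i+\nabla w_i\rangle ,
\]
and Lemma~\ref{lem:exp} shows that $Y_i=(\psi_i+\nabla w_i)/\delta$. By (\ref{eq:cont}) and (\ref{eq:poisson}), the $Y_i$ are $L^2$-continuous under uniformly small changes of the forces.

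Take any sequence of true forces converging uniformly to $(b_0,b_1)$ as $T\to\infty$. By (\ref{eq:pilot}) and (\ref{eq:cont}), the field $\psi(\hat J)+\Pi_NS^\top H$ tends to $\psi(J)$ in $L^2$ in probability. It is bounded in $L^2$, so by (\ref{eq:mom}) the first term of (\ref{eq:error}) differs from $\xi^{(3)}(\psi(J))$ by a quantity of mean square $o(1/T)$. The third block has duration $T(1-o(1))$. Equation (\ref{eq:mart}) therefore gives $\limsup T\,\E(\hat\chi-\chi)^2\le\sigma^2$.

Conversely, by Girsanov's formula the Fisher information of the family $b_i+\epsilon h_i$ is $\frac T2\sum_i\langle\rho_i^\epsilon,|h_i|^2\rangle+O(1)$, where the last term comes from the initial points. The van Trees inequality \cite{gill} states that, under a smooth prior, the mean square error is at least the squared mean derivative of the target divided by the sum of the mean Fisher information and the information of the prior. We let $T\to\infty$ and then shrink the prior to $\epsilon=0$. For any estimator, the quantity in Theorem~\ref{th:eff} is then at least
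\[
\frac{\big(\sum_i\langle\rho_iY_i,h_i\rangle\big)^2}{\frac12\sum_i\langle\rho_i,|h_i|^2\rangle}.
\]
The supremum over bounded $h$ is $\sigma^2$, which completes the proof.

\subsection{Effect of the unresolved scales}\label{sec:low}

We turn to Theorem~\ref{th:low}. A force varying on a small scale $1/k$ produces a net drift, as a ratchet does. We build two ensembles of such forces which have the same law at each $\lambda_i$ separately, but whose drifts depend differently on $\lambda$. Constants may now also depend on $m$, $s$, $B$ and the $\lambda_i$.

We give the observer more data, namely records of duration $2T$ started from the uniform law. Their second halves are stationary records up to an error $Ce^{-cT}$ in total variation, so a lower bound for these data suffices.

\paragraph{Expansion of the stationary average.}
Let $\cG=\nabla(-\Delta)^{-1}$. Its kernel differs by a bounded function from $g(x)=-c_dx/|x|^d$, so $\cG$ is bounded on $L^1$ and on $L^\infty$. The field $\cG B$ is continuous and not identically zero. For small $\|b\|_\infty$, iteration of the stationary equation and of (\ref{eq:poisson}) gives $\|\rho-1\|_\infty\lesssim\|b\|_\infty$ and
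\begin{equation}\label{eq:series}
\Phi(b):=\langle\rho,B\rangle=\sum_{l\ge0}\int(b\cdot\cG)^lB\,\dd x .
\end{equation}
The solution of the Poisson equation with source $f$ has gradient $\cG_bf$, where $\cG_b=\cG\sum_{l\ge0}(b\cdot\cG)^l$. Our target is $\chi(\infty)=\partial_\lambda\Phi(b+\lambda v)|_{\lambda=0}$.

For a smooth field $\beta$ compactly supported in the open ball of radius $1/2$ of $\mathbb R^d$, define a vector $\kappa$ by
\[
\kappa\cdot z=\int_{\mathbb R^d}(\beta\cdot g*)^{m-1}(\beta\cdot z)\,\dd y\qquad(z\in\mathbb R^d).
\]
There is a $\beta$ with $\kappa\neq0$. Otherwise the associated symmetric $m$-linear form would vanish. Let $e_1,\dots,e_d$ be the coordinate vectors and take $z=e_{m+1}$. Let the $i$-th argument of the form tend to a point mass at $e_i/4$ with direction $e_{i+1}$, for $1\le i\le m$. The factor $e_{i+1}\cdot g((e_i-e_l)/4)$, $l\ne i$, is nonzero only for $l=i+1$. Exactly one ordering of the arguments therefore contributes, and its contribution is not zero, a contradiction. After rotating $\beta$ we may assume that $\kappa\cdot\cG B\ge c>0$ on some ball $D$ of the torus.

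\paragraph{The two ensembles.}
Divide the torus into cubes of side $1/k$. For the cubes with centre $x_j\in D$, whose number is of order $k^d$, put $\beta_j(x)=\beta(k(x-x_j))$ and
\[
b+\lambda v=\sum_j\theta_j(\lambda)\beta_j,\qquad\theta_j(\lambda)=\alpha_j+\lambda\gamma_j .
\]
The pairs $(\alpha_j,\gamma_j)$ are independent, with a law $\pi_+$ or $\pi_-$ defined as follows. With probability $1/2$ we take $\theta\equiv0$. Otherwise
\[
\theta(\lambda)=a\sum_{i=0}^{m-1}\varepsilon_i(\lambda-\lambda_i),\qquad a=a_0k^{-s},
\]
where the signs $\varepsilon_i$ are uniform subject to $\prod_i\varepsilon_i=\pm1$. For a small constant $a_0$ all these forces satisfy $\|b_i\|_{C^s}\le K$.

Integration against $\nu=\pi_+-\pi_-$ amounts to multiplying by $\prod_i\varepsilon_i$ and averaging over independent signs. This is the classical switching construction of tomography \cite{gardner}. The measure $\nu$ annihilates every polynomial in $(\alpha,\gamma)$ of degree less than $m$. It also annihilates every function of a single $\theta(\lambda_i)$, since $\varepsilon_i$ does not appear in it. Moreover $\int\theta(\lambda)^m\dd\nu=m!\,a^m\prod_i(\lambda-\lambda_i)$. Differentiating at $\lambda=0$,
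\begin{equation}\label{eq:moment}
\int m\gamma\alpha^{m-1}\dd\nu=\Lambda a^m,\qquad\Lambda=m!\prod_{i\ge1}(-\lambda_i)\ne0 .
\end{equation}

\paragraph{The responses are different.}
Let $b^j$ be the force $b$ with cell $j$ switched off. Regrouping (\ref{eq:series}),
\[
\Phi(b^j+\alpha\beta_j)=\sum_{l\ge0}c_l\alpha^l,\qquad c_l=\langle\rho_{b^j},(\beta_j\cdot\cG_{b^j})^lB\rangle .
\]
Integrating the kernel over one cell gives, for a bounded field $h$,
\[
\|\cG(\beta_j\cdot h)\|_\infty\lesssim\frac{\|h\|_\infty}k,\qquad\|(\cG_{b^j}-\cG)(\beta_j\cdot h)\|_\infty\lesssim\frac{a\|h\|_\infty}k .
\]
Hence $|c_l|\le C^lk^{1-d-l}$ for $l\ge1$. In $c_m$ we replace $\rho_{b^j}$ by $1$ and $\cG_{b^j}$ by $\cG$, and rescale the cell. This yields
\[
c_m=k^{1-d-m}\big[\kappa\cdot\cG B(x_j)+O(a)+o(1)\big]
\]
as $k\to\infty$, uniformly in $j$ and in the other cells.

We have $\chi(\infty)=\sum_{j'}\gamma_{j'}\,\partial\Phi/\partial\alpha_{j'}$. Change the law from $\pi_-$ to $\pi_+$ one cell at a time. At cell $j$, the terms $j'\ne j$ depend on that cell only through $\alpha_j=\theta_j(\lambda_0)$ and are annihilated by $\nu$. By (\ref{eq:moment}) the remaining term changes the mean by the average over the other cells of
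\[
\sum_{l\ge m}l\,c_l\int\gamma\alpha^{l-1}\dd\nu=a^mk^{1-d-m}\big[\Lambda\,\kappa\cdot\cG B(x_j)+O(a)+o(1)\big].
\]
For small $a_0$ and large $k$ all these changes have the same sign, so
\begin{equation}\label{eq:gap}
|\E_+\chi(\infty)-\E_-\chi(\infty)|\ge c\,a^mk^{1-m}=c\,a_0^mk^{1-n}.
\end{equation}

The response is also concentrated in each ensemble. Resampling one cell changes $b$ and $v$ by $O(ak^{-d})$ in $L^1$. In each term of the $\lambda$-derivative of (\ref{eq:series}) we estimate the changed factor in $L^1$ and the others in $L^\infty$, and find that $\chi(\infty)$ changes by $O(ak^{-d})$. By the Efron--Stein inequality its standard deviation is $O(ak^{-d/2})$. This is negligible compared with (\ref{eq:gap}), because $d/2>(m-1)(1+s)$.

\paragraph{The records are almost the same.}
Choose
\[
k=\big\lceil T^{2/(d+2n-4)}\big\rceil,\qquad\mu=Tk^{2-d}.
\]
The condition $d>2n$ gives $\mu\le1$. The $\beta_j$ have disjoint supports. By Girsanov's formula the density of the records with respect to free diffusion is therefore $\prod_{i,j}\ell_{ij}(\theta_j(\lambda_i))$, where
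\[
\ell_{ij}(\theta)=e^{\theta I-\theta^2Q},\qquad I=\tfrac12\int_0^{2T}\beta_j(X^i_t)\cdot\dd X^i_t,\qquad Q=\tfrac14\int_0^{2T}|\beta_j(X^i_t)|^2\dd t .
\]
The averaged laws $\mathbb P_\pm$ of the records have densities $\prod_jf_j^\pm$, with $f_j^\pm=\int\prod_i\ell_{ij}\,\dd\pi_\pm$. The atom at zero ensures $f_j^\pm\ge1/2$. Let $\E_j$ denote the average with cell $j$ switched off and the other cells drawn from $\pi_+$. Using $\ln x\le x-1$ and $\E_jf_j^\pm=1$, the relative entropy obeys
\begin{equation}\label{eq:KL}
D(\mathbb P_+\|\mathbb P_-)\le\sum_j\E_j\frac{f_j^+(f_j^+-f_j^-)}{f_j^-}=\sum_j\E_j\frac{(f_j^+-f_j^-)^2}{f_j^-}\le2\sum_j\E_j(f_j^+-f_j^-)^2 .
\end{equation}

Fix the other cells. The records are then independent, and $I$ is the final value of a martingale with bounded quadratic variation $2Q$. Thus $\E\ell_{ij}(\theta)=1$ for all complex $\theta$. The density of each record is bounded at all times, so $\E Q\lesssim Tk^{-d}$. From an arbitrary starting point, (\ref{eq:heat}) gives
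\[
\sup_x\E_xQ\lesssim\int_0^{2T}\min\{1,k^{-d}(1+t^{-d/2})\}\,\dd t\lesssim k^{-2}.
\]
By the Markov property $\E Q^l\le l!\,(\sup_x\E_xQ)^{l-1}\E Q$, and hence $\E e^{ck^2Q}\le1+C\mu$ for small $c$. We also have
\[
|\ell_{ij}(\theta)|^2\le\ell_{ij}(4\operatorname{Re}\theta)^{1/2}\,e^{6|\theta|^2Q}.
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:visit}
\E|\ell_{ij}(\theta)-1|^2=\E|\ell_{ij}(\theta)|^2-1\lesssim\mu\qquad\text{for complex }|\theta|\le c'k .
\end{equation}

Expand $\prod_i[1+(\ell_{ij}-1)]$. The constant term and the terms involving a single record are annihilated by $\nu$. Consequently
\[
f_j^+-f_j^-=\int\Psi\,\dd\nu,\qquad\Psi(\alpha,\gamma)=\sum_{|\mathcal I|\ge2}\ \prod_{i\in\mathcal I}\big[\ell_{ij}(\alpha+\lambda_i\gamma)-1\big].
\]
Only pairs, or larger groups, of trajectories visiting the same cell can thus distinguish the ensembles. The function $\Psi$ is analytic with values in $L^2$ of the path space. By independence and (\ref{eq:visit}), its norm is $O(\mu)$ on a complex ball of radius proportional to $k$. The measure $\nu$ is supported in a ball of radius $Ca$ and annihilates the Taylor polynomial of degree $m-1$. Cauchy's estimate therefore bounds the $L^2$ norm of $f_j^+-f_j^-$ by $C\mu(a/k)^m$. Inserting this in (\ref{eq:KL}),
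\[
D(\mathbb P_+\|\mathbb P_-)\lesssim k^d\mu^2(a/k)^{2m}=a_0^{2m}\,T^2k^{4-d-2n}\le a_0^{2m}.
\]

For small $a_0$, Pinsker's inequality shows that the two error probabilities of any test between $\mathbb P_+$ and $\mathbb P_-$ sum to at least $1/2$. Suppose that an estimator had a worst-case error below a sufficiently small multiple of the gap (\ref{eq:gap}). Comparing it with the midpoint of the two means would give a better test, by Chebyshev's inequality and the concentration of $\chi(\infty)$. The error is therefore at least $ck^{1-n}$, which is (\ref{eq:low}).

This also proves the lower bound in Theorem~\ref{th:rate} for $d\ge5$. For $d\le4$ take $b_0=0$ and $b_1=\epsilon\,\cG B$, so that $\chi(\infty)=\epsilon\|\cG B\|_2^2/\delta$. The records for $\epsilon=0$ and $\epsilon=cT^{-1/2}$ have relative entropy $O(c^2)$, and the same testing argument gives the order $T^{-1/2}$.

\subsection{Comparison with the matched estimator}

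Finally we return to the toroidal trap, and fix $0<t<\infty$. The estimator of \cite{gpc} averages over $M$ perturbed runs the difference between $B(X_t)$ and its mean over $L$ unperturbed segments, and divides by $\delta$. We take the ideal case in which the initial positions are matched exactly, the runs are independent and each has its own segments. For small $\delta$ the mean and the variance of this estimator are
\[
\chi(t)+\delta\chi_2(t)+O(\delta^2),\qquad\frac{(1+1/L)V+o(1)}{M\delta^2},
\]
where $\chi_2$ is the second-order response and
\[
V=\E\operatorname{Var}[B(X_t)\,|\,X_0]=2\int_0^t\langle\rho,|\nabla P_sB|^2\rangle\,\dd s .
\]
Whenever $\chi_2(t)\ne0$, the mean square error is at least $c[\delta^2+1/(M\delta^2)]\ge2cM^{-1/2}$. With a total recording time $2T=M(1+L)t$, the error is thus at best of order $T^{-1/4}$. The estimator (\ref{eq:estimator}) reaches $T^{-1/2}$ at any fixed $\delta$.

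There is also a gain if the bias is disregarded. Since $(1+L)^2\ge4L$, the variance above is at least $[2tV+o(1)]/(\delta^2T)$, even though we have not counted the time needed to return to the NESS between runs. On the other hand, at $b_1=b_0$ the fields $\delta Y_0$ and $\delta Y_1$ equal $-\nabla u_t$ and $\nabla u_t$. By their continuity and the Cauchy--Schwarz inequality,
\[
\lim_{\delta\to0}\delta^2\sigma^2(t)=4\langle\rho,|\nabla u_t|^2\rangle\le2tV .
\]
The left-hand side stays bounded at long times, whereas $2tV$ grows linearly with $t$.

\section{Conclusion}

Two steady-state records determine the linear response of a Brownian particle with unknown bounded forces to an accuracy $T^{-\min(1/2,2/d)}$, and this order cannot be improved. In up to three dimensions we have also obtained the best prefactor. In high dimension there is a sampling effect which no data analysis can remove: the response depends on how the small-scale forces in different steady states are correlated, and the trajectories visit the same small regions too rarely to reveal it.

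These results are theoretical. They assume continuous noiseless tracking, a constant diffusion coefficient and a force which is affine in the control parameter, and we have not addressed the computational cost of the preliminary estimate. The lower bound does not cover protocols in which the parameter varies in time. We have proved that it is sharp for two steady states with bounded forces. Whether $m\ge3$ steady states give the rate $T^{-1/2}$ for all $d\le2m$ remains open.

\end{document}
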